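\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{window}{The Window Relation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\def\GP{\mathrm{GPerm}}
\def\tr{\operatorname{tr}}
\def\eps{\varepsilon}

\begin{document}

\title{Equal Feynman Periods with Unequal\\ Extended Graph Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crump conjectured that primitive graphs of maximum degree four with equal Feynman periods have equal extended graph permanents. We show that this statement becomes false when four is replaced by five. We also construct primitive graphs with equal periods and different Martin sequences. The examples come from a new kind of period identity, which turns a linear relation among Feynman integrals, with arbitrary real coefficients, into an equality between the periods of two single graphs. The conjecture for maximum degree four remains open.
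\end{abstract}

\section{Introduction}

A connected graph $G$ is \emph{primitive} if $|E(G)|=2|V(G)|-2$ and every proper subset $U\subset V(G)$ with $|U|\ge2$ spans at most $2|U|-3$ edges. For such a graph the \emph{period}
$$P(G)=\int_{\mathbb{R}_{>0}^{|E(G)|-1}}\frac{\prod_{e\ne1}\mathrm{d}x_e}{\Psi_G^2|_{x_1=1}},\qquad \Psi_G=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}x_e,$$
converges \cite{BEK}. The primitive graphs of maximum degree at most four are the primitive $\phi^4$ graphs.

A basic problem is to decide when two periods are equal. Known sources of equalities include completion, the twist, planar duality and the product formula for $2$-vertex cuts \cite{Census}, the Fourier split \cite{HSSY}, and the five-twist \cite{FiveTwist}. In the other direction, one looks for computable invariants that depend only on the period. Extending the graph permanent of \cite{CDY}, Crump \cite{Crump} proposed the \emph{extended graph permanent}. For a primitive graph, this is a sequence of residues $\GP^{[p]}(G)\in\mathbb{F}_p$, one for each odd prime. It is defined up to a sign at primes $p\equiv3\pmod4$, and without ambiguity at primes $p\equiv1\pmod4$.

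\begin{conjecture*}[Conjecture 1 in \cite{Crump}]
If $G$ and $G'$ are primitive graphs of maximum degree at most four and $P(G)=P(G')$, then their extended graph permanents agree.
\end{conjecture*}

Panzer and Yeats \cite{PY} placed this in a larger picture. Let
$$d_r(G)=\Big[\prod_e x_e^r\Big]\Psi_G^{2r},$$
the number of lists of $2r$ spanning trees that use every edge exactly $r$ times. For a $\phi^4$ graph, $(d_r)_{r\ge1}$ is their \emph{Martin sequence}, up to a normalization depending only on $r$ and $|E(G)|$. We use the same name for all primitive graphs. They proved that the Martin sequence respects completion, the twist and duality, and that it determines the square of $\GP^{[p]}$ and the $c_2$ invariant at primes. They announced, with Brown, that it determines the period, and they conjectured the converse for $\phi^4$ graphs. Panzer \cite{Hepp} made a similar conjecture for the Hepp bound.

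Neither the period nor these two sequences needs a bound on the degrees. It is natural to hope that the conjectures reflect a general principle, by which the period of a primitive graph remembers these invariants. Our main result shows that there is no such principle, and that the degree bound in Crump's conjecture cannot be raised at all.

\begin{theorem}\label{main}
There are pairs of primitive graphs, each graph having $22$ vertices, with the following properties.
\begin{itemize}
\item $G_5$ and $G_5'$ have maximum degree five and equal periods, but $$\GP^{[13]}(G_5)\ne\GP^{[13]}(G_5').$$ (Corollary \ref{equal} and Proposition \ref{thirteen})
\item $G_6$ and $G_6'$ have three vertices of degree six, all other degrees at most four, and equal periods, but $$\GP^{[5]}(G_6)=0,\qquad \GP^{[5]}(G_6')\ne0,\qquad d_2(G_6)\ne d_2(G_6').$$ (Corollary \ref{equal}, Proposition \ref{five} and Corollary \ref{martin})
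\end{itemize}
\end{theorem}

We know of no earlier example of equal periods with different extended graph permanents or different Martin sequences. It also follows that one period can be shared by arbitrarily many primitive graphs with pairwise different Martin sequences (Corollary \ref{many}). We have not settled the conjectures of Crump and of Panzer and Yeats for $\phi^4$ graphs themselves.

The equalities of periods come from a general identity, Theorem \ref{rotor}. In its simplest case, it concerns three subgraphs whose position space integrals are linearly dependent. If they are placed in a surrounding graph with a rotational symmetry of order three, then exchanging two of them preserves the period. The subgraphs may have any number of attaching vertices, and no planarity is required. The picture is borrowed from the rotors of Brooks, Smith, Stone and Tutte \cite{BSST}, although here the rotational symmetry is broken by the three subgraphs. The linear relation that we feed into this identity is the evaluation of the four-loop window integral, due to Eden and Smirnov \cite{ES} and written as a determinant by Basso and Dixon \cite{BD}.

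Section \ref{identity} proves the identity and Section \ref{graphs} constructs the graphs. Section \ref{comp} reduces their permanents to traces of small matrices, and Section \ref{martinsec} treats the Martin sequence.

\section{A Period Identity from Linear Relations}\label{identity}

We work in position space. If $G$ is primitive and $v_0,v_1$ are any two of its vertices, then
\begin{equation}\label{position}
P(G)=\int\prod_{v\ne v_0,v_1}\frac{\mathrm{d}^4x_v}{\pi^2}\prod_{uv\in E(G)}\frac1{|x_u-x_v|^2},
\end{equation}
where $x_{v_0}=0$ and $x_{v_1}$ is a fixed unit vector of $\mathbb{R}^4$ (see \cite{Census}).

\subsection{Gadgets and frames}

\begin{definition}
A \emph{gadget} is a graph $X$ with an ordered list of distinguished vertices, its \emph{terminals}. The other vertices are \emph{interior}. The \emph{function} of $X$ is
$$f_X=\int\prod_{y\text{ interior}}\frac{\mathrm{d}^4x_y}{\pi^2}\prod_{uv\in E(X)}\frac1{|x_u-x_v|^2},$$
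regarded as a function of the positions of the terminals.
\end{definition}

\begin{definition}
A \emph{frame} is a graph $H$ with $k\ge3$ ordered lists of vertices, all of the same length, called \emph{slots}. The frame is \emph{alternating} if every even permutation of the slots is induced by an automorphism of $H$ that respects the order within the slots. Given gadgets $X_1,\dots,X_k$, we form $H[X_1,\dots,X_k]$ by identifying the terminals of a copy of $X_i$ with the $i^\text{th}$ slot.
\end{definition}

For $k=3$, an alternating frame is one with an automorphism that permutes the three slots cyclically. No reflection is required.

\begin{theorem}\label{rotor}
Let $H$ be an alternating frame with $k$ slots, and let $X_1,\dots,X_k$ be gadgets such that $H[X_{i_1},\dots,X_{i_k}]$ is primitive for all $i_1,\dots,i_k\in\{1,\dots,k\}$. If $f_{X_1},\dots,f_{X_k}$ are linearly dependent over $\mathbb{R}$, then
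$$P(H[X_1,X_2,X_3,\dots,X_k])=P(H[X_2,X_1,X_3,\dots,X_k]).$$
\end{theorem}

\begin{proof}
For $Y_1,\dots,Y_k\in\{X_1,\dots,X_k\}$, put
$$D(Y_1,\dots,Y_k)=P(H[Y_1,Y_2,Y_3,\dots,Y_k])-P(H[Y_2,Y_1,Y_3,\dots,Y_k]).$$
Suppose that $Y_i=Y_j$ for some $i\ne j$. Exchanging these two gadgets changes nothing, so the two lists in the definition of $D$ differ by an even permutation. The two graphs are then isomorphic, and $D(Y_1,\dots,Y_k)=0$.

Now choose $v_0,v_1\in V(H)$ in Equation \ref{position} and integrate over the interior vertices first, as positivity allows. This writes $P(H[Y_1,\dots,Y_k])$ as a convergent integral of $f_{Y_1}\cdots f_{Y_k}$, each factor evaluated at its slot, against a measure that depends only on $H$. So $D$ is linear in each $f_{Y_i}$. By hypothesis, $f_{X_j}=\sum_{i\ne j}\lambda_if_{X_i}$ for some $j$. Expanding $D(X_1,\dots,X_k)$ in its $j^\text{th}$ argument leaves only terms with a repeated gadget, and these vanish.
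\end{proof}

\subsection{The window relation}

All gadgets from here on have three terminals $(h,a,b)$. The \emph{ladder} $L_n$ consists of a path $a\,y_1\cdots y_n\,b$ and the $n$ edges $hy_i$. We use three gadgets, each with four interior vertices and ten edges.
\begin{itemize}
\item $A$ is the union of $L_1$ and $L_3$, with common terminals and disjoint interiors.
\item $B$ is the union of two copies of $L_2$, in the same way.
\item The \emph{window} $W$ consists of two paths $a\,y_1y_2\,b$ and $a\,y_3y_4\,b$, together with the edges $y_1y_3$, $y_2y_4$, $hy_1$ and $hy_2$.
\end{itemize}
Thus $f_A=f_{L_1}f_{L_3}$ and $f_B=f_{L_2}^2$.

\begin{window}[\cite{ES,BD}]
For pairwise distinct $x_h,x_a,x_b\in\mathbb{R}^4$,
$$f_W=f_{L_1}f_{L_3}-\tfrac13f_{L_2}^2=f_A-\tfrac13f_B.$$
\end{window}

This is the formula $I_{2,2}=L_1L_3-\frac13L_2^2$ of \cite{BD}, with their external points $x_1,x_3,x_4$ equal to $x_h,x_a,x_b$ and with $x_2$ sent to infinity. It is the case $m=n=2$ of the Basso--Dixon formula, which was subsequently derived in general in \cite{DO,BDKKZ}. It is the only evaluation of an integral that our proofs use.

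\begin{example}
Let $X^+$ be the graph obtained from a gadget $X$ by adding the edges $ha$ and $hb$. Both $A^+$ and $B^+$ are the wheel with six spokes, which has period $252\zeta(9)$. The graph $W^+$ is a decompletion of the circulant $C^8_{1,2}$, that is, of the completed six-loop zig-zag, and has period $168\zeta(9)$ (see \cite{Census}). The window relation becomes $168=252-\frac13\cdot252$.
\end{example}

\section{Two Pairs of Primitive Graphs}\label{graphs}

We define two frames, $H_5$ and $H_6$. Both have the ten vertices $c$ and $h_i,a_i,b_i$ for $i\in\mathbb{Z}/3$, and both have the three slots $(h_i,a_i,b_i)$. Their twelve edges are
\begin{align*}
H_5&:\quad cb_i,\quad h_ia_{i+1},\quad a_ib_{i+1},\quad a_ib_i,\\
H_6&:\quad cb_i,\quad h_ia_{i+1},\quad a_ib_{i+1},\quad ch_i.
\end{align*}
The rotation $i\mapsto i+1$ shows that they are alternating. For $m\in\{5,6\}$, put
$$G_m=H_m[A,B,W],\qquad G_m'=H_m[B,A,W].$$
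These graphs are connected and have $22$ vertices and $42$ edges.

In each gadget, $a$ and $b$ have degree two and the interior vertices have degree at most four. The terminal $h$ has degree four in $A$ and $B$, and degree two in $W$. The vertices $c,h_i,a_i,b_i$ have degrees $3,1,3,3$ in $H_5$, and degrees $6,2,2,2$ in $H_6$. This gives the degrees claimed in Theorem \ref{main}.

To check primitivity, we treat the gadgets and the frames separately.

\begin{lemma}\label{gadgetcount}
Let $X\in\{A,B,W\}$, let $J$ be a set of interior vertices, and let $T$ be a set of terminals. Then $J\cup T$ spans at most $2|J|$ edges if $|T|\le2$. If $|T|=3$, it spans at most $2|J|+1$ edges when $|J|<4$, and $2|J|+2$ edges when $|J|=4$.
\end{lemma}

\begin{proof}
The graph $X^+$ is primitive. This gives the claims for $|T|=3$, for $T=\{h,a\}$ and for $T=\{h,b\}$. Let $T=\{a,b\}$. In $A-h$ and $B-h$, every edge meets an interior vertex and these vertices have degree two. In $W-h$, the interior vertices induce a $4$-cycle, and each has one edge to $T$. In both cases there are at most $2|J|$ edges. Smaller sets $T$ are contained in those already treated.
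\end{proof}

\begin{lemma}\label{framecount}
Let $H\in\{H_5,H_6\}$, and let $U$ be a proper subset of $V(H)$ with $|U|\ge2$. If $U$ spans $e$ edges of $H$ and contains $s$ slots, then $e+2s\le2|U|-3$.
\end{lemma}

\begin{proof}
The pairs $a_ib_i$ and $a_ib_{i+1}$ form a hexagon, and $H-c$ is contained in this hexagon with three pendant edges attached.

Suppose that $c\notin U$. If $U$ contains the hexagon, then $e\le|U|$ and $|U|\ge6+s\ge2s+3$, as required. Otherwise $e\le|U|-1$, and it is enough that $|U|\ge2s+2$. Since $|U|\ge\max(2,3s)$, this fails only when $U$ is a single slot. In that case $e\le1$ and the claim holds.

Suppose that $c\in U$. Let $n_h,n_a,n_b$ count the vertices of each kind in $U$. Let $m$, $g$, $g'$ count the pairs in $U$ of the forms $h_ia_{i+1}$, $a_ib_{i+1}$, $a_ib_i$, respectively. Then $g+g'\le n_a+n_b$, with equality only if $U$ contains all or none of the hexagon. Further,
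\begin{align*}
H_5&:\quad e=n_b+m+g+g', && m\le n_h,\quad s\le n_h,\quad s\le n_a,\\
H_6&:\quad e=n_b+n_h+m+g, && m+s\le n_h+n_a,\quad s\le g'.
\end{align*}
Here $m+s\le n_h+n_a$ holds because the pairs $h_ia_i$ and $h_ia_{i+1}$ also form a hexagon. Adding these inequalities gives
$$e+2s\le2(n_h+n_a+n_b)=2|U|-2$$
for both frames. If equality holds, then every inequality used is tight. If $U$ contains none of the first hexagon, then $m=s=0$, so $n_h=0$ and $U=\{c\}$. If it contains all of it, then $s=3$ and $U=V(H)$. Both cases are excluded.
\end{proof}

\begin{proposition}\label{primitive}
For $H\in\{H_5,H_6\}$ and any $X_0,X_1,X_2\in\{A,B,W\}$, the graph $G=H[X_0,X_1,X_2]$ is primitive.
\end{proposition}

\begin{proof}
We have $|E(G)|=42=2\cdot22-2$. Let $U$ be a proper subset of $V(G)$ with $|U|\ge2$, and put $U_0=U\cap V(H)$.

If $|U_0|\le1$, then each component of the subgraph induced by $U$ lies in a single gadget $X_i$, and so is a proper subgraph of the primitive graph $X_i^+$. The bound $2|U|-3$ follows.

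If $|U_0|\ge2$, let $e$ and $s$ be the quantities of Lemma \ref{framecount} for $U_0$. By Lemma \ref{gadgetcount}, $U$ spans at most $e+2s+2|U\setminus U_0|$ edges. When $U_0\ne V(H)$, Lemma \ref{framecount} completes the proof. When $U_0=V(H)$, we have $e+2s=2|U_0|-2$. Some interior vertex is then missing from $U$, and Lemma \ref{gadgetcount} lowers the bound by one.
\end{proof}

Theorem \ref{rotor}, the window relation and Proposition \ref{primitive} now give the following.

\begin{corollary}\label{equal}
$P(G_5)=P(G_5')$ and $P(G_6)=P(G_6')$.
\end{corollary}

\section{Computation of the Extended Graph Permanent}\label{comp}

Let $G$ be primitive and let $p=2r+1$ be prime. Orient the edges, choose a special vertex, and let $N$ be the signed incidence matrix with the row of that vertex deleted. By definition \cite{Crump}, $\GP^{[p]}(G)$ is the residue modulo $p$ of the permanent of the square matrix $\mathbf{1}_{2r\times r}\otimes N$, in which each row of $N$ occurs $2r$ times and each column $r$ times. It does not depend on the special vertex.

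For an edge $e$ directed from $u$ to $v$, put $\ell_e=x_v-x_u$, where the variable of the special vertex is set to zero. Define
$$C_r(G)=\Big[\prod_{v\text{ not special}}x_v^{2r}\Big]\prod_e\ell_e^r.$$

\begin{lemma}\label{coefficient}
$\GP^{[p]}(G)\equiv(-1)^{|V(G)|-1}C_r(G)\pmod p$.
\end{lemma}

\begin{proof}
Give each row of $\mathbf{1}_{2r\times r}\otimes N$ its own variable, and read each column as a linear form. The permanent is the coefficient of the product of all variables in the product of these forms. That product is $\prod_e\ell_e^r$, with $x_v$ the sum of the $2r$ variables belonging to $v$. Each non-special vertex therefore contributes a factor $(2r)!$, which is $-1$ modulo $p$.
\end{proof}

For the rest of this section $r$ is even, so orientations play no role. We write $\eps_k=(-1)^k\binom rk$, which is zero unless $0\le k\le r$. Then $\eps_k=\eps_{r-k}$ and $(x-y)^r=\sum_k\eps_kx^ky^{r-k}$. We denote the variable of a vertex by the name of the vertex.

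\subsection{The gadgets}

For a gadget $X$, take the coefficient of $\prod_{y\text{ interior}}y^{2r}$ in $\prod_{e\in E(X)}\ell_e^r$. The result is a polynomial in $h,a,b$. Let $q_X(u,v)$ be its value at $(h,a,b)=(0,u,v)$.

\begin{lemma}\label{gadgetpoly}
For $X\in\{A,B,W\}$, this polynomial is congruent to $q_X(a-h,b-h)$ modulo $p$. Moreover, $q_A=q_{L_1}q_{L_3}$, $q_B=q_{L_2}^2$, and
\begin{align*}
q_{L_n}&=\sum_k\eps_k^{n+1}u^{r-k}v^k,\\
q_W&=\sum_{k,l}\eps_k\eps_l\,S(k,l)S(l,k)\,u^{2r-k-l}v^{k+l},\qquad S(k,l)=\sum_i\eps_i\eps_{k-i}\eps_{l+i}.
\end{align*}
\end{lemma}

\begin{proof}
Each interior variable $y$ occurs with degree at most $4r=2p-2$. Since $p$ divides $\binom k{p-1}$ for $p\le k\le2p-2$, the substitution $y\mapsto y+h$ does not change the coefficient of $y^{p-1}$ modulo $p$. Applying it to all interior variables proves the first claim.

Now set $h=0$, so that an edge $hy$ contributes $y^r$. In $L_n$, each $y_i$ must receive degree $r$ from its two path edges. If $y_1$ receives $k$ from the first edge, all other choices are forced, and each of the $n+1$ path edges contributes $\eps_k$.

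In $W$, suppose that $y_2$ receives $k$ from $y_1y_2$, that $y_4$ receives $l$ from $y_3y_4$, that $y_1$ receives $i$ from $y_1y_3$, and that $y_2$ receives $j$ from $y_2y_4$. Then $y_1$ and $y_3$ must receive $k-i$ and $l+i$ from their edges to $a$. The edges $y_2b$ and $y_4b$ must contribute $v^{k+j}$ and $v^{l-j}$. The sums over $i$ and $j$ are $S(k,l)$ and $S(l,k)$.
\end{proof}

The polynomials $q_A,q_B,q_W$ are homogeneous of degree $2r$. They are symmetric in $u$ and $v$, since each gadget has an automorphism exchanging $a$ and $b$.

\subsection{The frames}

Take $c$ as the special vertex. Put $E=(a-b)^r$ for $H_5$, and $E=h^r$ for $H_6$. For a form $q$ of degree $2r$, define the matrix $M^q$ by
\begin{equation}\label{matrix}
M^q_{\beta\alpha}=\eps_\beta\eps_\alpha\,\big[h^{2r-\alpha}a^{r+\alpha-\beta}b^\beta\big]\ E\cdot q(a-h,b-h),\qquad 0\le\alpha,\beta\le r.
\end{equation}
For $0\le n\le2r$, let $T_n^q$ be the square matrix with entries $M^q_{n-\alpha,\alpha'}$, where $\alpha$ and $\alpha'$ run from $\max(0,n-r)$ to $\min(r,n)$. For a gadget $X$ we abbreviate $M^{q_X}$ and $T_n^{q_X}$ to $M^X$ and $T_n^X$.

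\begin{proposition}\label{trace}
For $H\in\{H_5,H_6\}$ and $X_0,X_1,X_2\in\{A,B,W\}$,
$$C_r(H[X_0,X_1,X_2])\equiv\sum_{n=0}^{2r}\tr\big(T_n^{X_0}T_n^{X_1}T_n^{X_2}\big)\pmod p.$$
\end{proposition}

\begin{proof}
By Lemma \ref{gadgetpoly}, we need the coefficient of $\prod_i(h_ia_ib_i)^{2r}$ in
$$\prod_{i\in\mathbb{Z}/3}b_i^r\,(h_i-a_{i+1})^r\,(a_i-b_{i+1})^r\cdot E(h_i,a_i,b_i)\,q_{X_i}(a_i-h_i,b_i-h_i).$$
From the two binomials, select the terms $\eps_{\alpha_i}h_i^{\alpha_i}a_{i+1}^{r-\alpha_i}$ and $\eps_{\beta_i}a_i^{\beta_i}b_{i+1}^{r-\beta_i}$. The factor $Eq_{X_i}$ must then supply the monomial
$$h_i^{2r-\alpha_i}\,a_i^{r+\alpha_{i-1}-\beta_i}\,b_i^{\beta_{i-1}}.$$
This factor is homogeneous of degree $3r$, so $\alpha_i+\beta_i$ has a value $n$ independent of $i$. The selection contributes $\prod_iM^{X_i}_{n-\alpha_{i-1},\alpha_i}$, and summing over the $\alpha_i$ gives the trace.
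\end{proof}

\subsection{The prime five}

\begin{proposition}\label{five}
$\GP^{[5]}(G_6)=0$ and $\GP^{[5]}(G_6')=-1$.
\end{proposition}

\begin{proof}
Here $r=2$ and $\eps=(1,-2,1)$. By Lemma \ref{gadgetpoly}, the lists of coefficients are
$$q_A=(1,20,66,20,1),\quad q_B=(1,-16,66,-16,1),\quad q_W=(1,16,4,16,1).$$
Equation \ref{matrix} with $E=h^2$ gives, modulo $5$,
$$M^A=\begin{bmatrix}2&3&1\\2&2&0\\2&4&1\end{bmatrix},\qquad
M^B=\begin{bmatrix}4&1&1\\4&4&2\\4&3&1\end{bmatrix},\qquad
M^W=\begin{bmatrix}3&0&1\\1&1&3\\3&2&4\end{bmatrix}.$$
The traces are as follows.
$$\begin{array}{c|ccccc|c}
n&0&1&2&3&4&\text{sum}\\\hline
\tr(T_n^AT_n^BT_n^W)&4&1&3&3&4&0\\
\tr(T_n^BT_n^AT_n^W)&4&1&4&3&4&1
\end{array}$$
Apply Proposition \ref{trace} and Lemma \ref{coefficient}, with $|V(G)|-1=21$.
\end{proof}

\subsection{The prime thirteen}

\begin{proposition}\label{thirteen}
$\GP^{[13]}(G_5)-\GP^{[13]}(G_5')=3$ in $\mathbb{F}_{13}$.
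\end{proposition}

\begin{proof}
Here $r=6$, and we work modulo $13$, so $\eps=(1,7,2,6,2,7,1)$. Put
$$D(q,q',q'')=\sum_n\tr\big(T_n^qT_n^{q'}T_n^{q''}\big)-\sum_n\tr\big(T_n^{q'}T_n^qT_n^{q''}\big).$$
This form is trilinear, and it is alternating by cyclicity of the trace. To shorten the calculation, put
$$Y=q_A-q_W,\qquad Z=q_B-q_W-9Y.$$
By Proposition \ref{trace},
$$C_6(G_5)-C_6(G_5')\equiv D(q_A,q_B,q_W)=D(Y,Z,q_W)=D(q_W,Y,Z).$$
The five polynomials and the matrices $M^W$, $M^Y$, $M^Z$ are listed in Appendix \ref{data}. The first four columns of $M^Z$ vanish, so only $n\ge4$ contributes. The traces are as follows.
$$\begin{array}{c|ccccccccc|c}
n&4&5&6&7&8&9&10&11&12&\text{sum}\\\hline
\tr(T_n^WT_n^YT_n^Z)&12&11&12&3&10&12&11&8&12&0\\
\tr(T_n^YT_n^WT_n^Z)&12&9&8&7&9&5&11&8&12&3
\end{array}$$
Hence $C_6(G_5)-C_6(G_5')\equiv-3$, and Lemma \ref{coefficient} changes the sign.
\end{proof}

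\begin{remark}
The middle coefficient of $q_W$ is $C_r(W^+)$. It equals $4$ at $p=5$ and $11$ at $p=13$, in agreement with the entries for $P_{6,1}$ in Appendix A of \cite{Crump}.
\end{remark}

\section{The Martin Sequence}\label{martinsec}

For decompletions of regular graphs, Panzer and Yeats \cite{PY} proved that the Martin sequence determines the square of the permanent. Our graphs are not of this form, so we give a direct argument. It uses a congruence of Glynn \cite{Glynn}: for a square matrix $L$ with indeterminate entries,
\begin{equation}\label{glynn}
(\det L)^{p-1}\equiv\Big[\prod_vx_v^{p-1}\Big]\prod_v\Big(\sum_wL_{vw}x_w\Big)^{p-1}\pmod p.
\end{equation}

\begin{lemma}\label{square}
If $G$ is primitive and $p=2r+1$ is prime, then
$$r!^{|E(G)|}\,d_r(G)\equiv(-1)^{|V(G)|-1}\,\GP^{[p]}(G)^2\pmod p.$$
\end{lemma}

\begin{proof}
Let $L=N\operatorname{diag}(t_e)N^T$. By the matrix-tree theorem, $d_r(G)$ is the coefficient of $\prod_et_e^r$ in $(\det L)^{2r}$. We have $\sum_wL_{vw}x_w=\sum_eN_{ve}t_e\ell_e$. Taking the coefficient of $\prod_et_e^r$ in Equation \ref{glynn} therefore gives
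$$d_r(G)\equiv C_r(G)\cdot\Big[\prod_et_e^r\Big]\prod_v\Big(\sum_eN_{ve}t_e\Big)^{2r}.$$
The argument of Lemma \ref{coefficient}, with rows and columns exchanged, shows that the last coefficient is the permanent of $\mathbf{1}_{2r\times r}\otimes N$ divided by $r!^{|E(G)|}$. Now apply Lemma \ref{coefficient}.
\end{proof}

Together with Proposition \ref{five}, this completes the proof of Theorem \ref{main}.

\begin{corollary}\label{martin}
The prime $5$ divides $d_2(G_6)$ but not $d_2(G_6')$.
\end{corollary}

\begin{corollary}\label{many}
For every $m\ge1$ there are $m+1$ primitive graphs with the same period and pairwise different Martin sequences.
\end{corollary}

\begin{proof}
Let $G$ be obtained from primitive graphs $G_1$ and $G_2$ by identifying an edge of one with an edge of the other, and then deleting this edge $e$. Then $G$ is primitive and $P(G)=P(G_1)P(G_2)$ (see \cite{Census,Brown}). Write $\Psi_{G_i}=x_eQ_i+R_i$, so that $\Psi_G=Q_1R_2+R_1Q_2$. By degrees, only the middle term of the binomial expansion of $\Psi_G^{2r}$ contributes to $d_r(G)$, and the same is true for $G_1$ and $G_2$. Hence
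$$d_r(G)=d_r(G_1)\,d_r(G_2)\Big/\binom{2r}r.$$
A primitive graph is a union of two disjoint spanning trees \cite{NW}, so all these numbers are positive. For $0\le j\le m$, join $j$ copies of $G_6$ and $m-j$ copies of $G_6'$ in this way. The resulting graphs have equal periods, and their values of $d_2$ are distinct by Corollary \ref{martin}.
\end{proof}

\section{Conclusion}

The period of a primitive graph determines neither its extended graph permanent nor its Martin sequence. The reason is a mismatch of linear structures. The period and the permanent are both multilinear in the gadgets, but the functions $f_A,f_B,f_W$ are linearly dependent while the polynomials $q_A,q_B,q_W$ need not be. An alternating frame turns this mismatch into a pair of graphs. A proof of Crump's conjecture would have to use the bound on the degrees in an essential way.

The extension to higher primes is what separates our examples. At $p=3$, the calculation of Lemma \ref{gadgetpoly} gives $(u+v)^2$, $(u-v)^2$ and $u^2+v^2$ up to sign. These are linearly dependent, so the construction says nothing against the original graph permanent of \cite{CDY}.

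Our gadgets do not reach $\phi^4$ theory, because the terminal $h$ already has degree four in $A$ and $B$, and it must also be attached to the frame. Theorem \ref{rotor} itself has no such restriction. A single three-term linear relation among $\phi^4$ gadgets, not shared by their polynomials modulo some prime, would make every suitable alternating $\phi^4$ frame a test of Crump's conjecture. We know of no such relation. Deciding whether one exists seems to us the natural next step.

\appendix
\section{Data at the prime thirteen}\label{data}

All entries are residues modulo $13$. The values of $S(k,l)$ for $k+l\le6$, with rows indexed by $k$ and columns by $l$, are
$$\begin{array}{c|ccccccc}
&0&1&2&3&4&5&6\\\hline
0&1&7&2&6&2&7&1\\
1&4&11&4&4&11&4\\
2&11&7&3&7&11\\
3&12&10&10&12\\
4&1&12&1\\
5&5&5\\
6&10
\end{array}$$
The next chart gives the coefficient of $u^{12-k}v^k$. The remaining coefficients follow by symmetry.
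$$\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&6\\\hline
q_A&1&6&6&7&4&8&10\\
q_B&1&10&2&5&4&10&10\\
q_W&1&2&11&10&11&3&11\\
Y&0&4&8&10&6&5&12\\
Z&0&11&10&9&4&1&8
\end{array}$$
The coefficient of $h^{12-\alpha}$ in $q(a-h,b-h)$ is a form of degree $\alpha$ in $a$ and $b$. Its coefficients are as follows.
$$\begin{array}{c|l|l|l}
\alpha&q=q_W&q=Y&q=Z\\\hline
0&9&0&0\\
1&11,11&0&0\\
2&1,7,1&9,8,9&0\\
3&9,2,2,9&7,6,6,7&0\\
4&6,12,12,12,6&9,5,11,5,9&2,5,12,5,2\\
5&4,10,10,10,10,4&0,6,7,7,6,0&5,11,10,10,11,5\\
6&8,2,12,4,12,2,8&7,10,6,6,6,10,7&5,0,7,2,7,0,5
\end{array}$$
Multiplying this form by $\eps_\alpha(a-b)^6$, and scaling the coefficient of $b^\beta$ by $\eps_\beta$, gives column $\alpha$ of $M^q$:
$$M^W=\left[\begin{array}{rrrrrrr}
-4&-1&2&2&-1&2&-5\\
-1&-4&1&0&2&3&3\\
-3&-5&0&5&3&-3&6\\
-1&4&-1&4&0&-5&-5\\
-3&-3&2&-6&-1&-1&2\\
-1&2&1&5&-4&5&-4\\
-4&5&0&5&6&-3&-1
\end{array}\right],$$
$$M^Y=\left[\begin{array}{rrrrrrr}
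0&0&5&3&5&0&-6\\
0&0&6&-4&3&-5&-3\\
0&0&-6&3&-4&-3&-2\\
0&0&-3&3&-3&-4&-3\\
0&0&-2&6&1&1&-5\\
0&0&3&-5&4&-5&0\\
0&0&-3&-6&-6&3&6
\end{array}\right],$$
$$M^Z=\left[\begin{array}{rrrrrrr}
0&0&0&0&4&-4&5\\
0&0&0&0&6&5&-2\\
0&0&0&0&-4&6&-5\\
0&0&0&0&6&6&5\\
0&0&0&0&3&-5&-1\\
0&0&0&0&3&6&0\\
0&0&0&0&-5&-1&-2
\end{array}\right].$$

\end{document}
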